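\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\usepackage[margin=2.7cm]{geometry}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cC}{{\mathcal C}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\bbE}{{\mathbb E}}
\newcommand{\bbI}{{\mathbb I}}
\newcommand{\bbN}{{\mathbb N}}
\newcommand{\bbP}{{\mathbb P}}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\te}{{\theta}}
\newcommand{\om}{{\omega}}
\newcommand{\Om}{{\Omega}}
\newcommand{\al}{{\alpha}}
\newcommand{\ka}{{\kappa}}
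\newcommand{\ve}{{\varepsilon}}
\newcommand{\amix}{\alpha_{\mathrm{mix}}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Vol}{\operatorname{Vol}}

\begin{document}
\title[Limit theorems for random expanding transformations]{An elementary approach to limit theorems for random expanding transformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Hafouta's limit theorems for random non-uniformly expanding maps and random subshifts in a mixing environment: the CLT, close to optimal CLT rates (self-normalized and effective), moderate deviations, and the effective Perron--Frobenius theorem behind them. Projective metrics, complex cones and inducing are replaced by a drift inequality for one random variable and a variation of constants formula. All the exponents are explicit.
\end{abstract}

\maketitle

\section{Introduction}

Birkhoff sums of H\"older functions along an expanding map obey the central limit theorem (CLT) with rate $n^{-1/2}$. The classical explanation is that the transfer operator has a spectral gap which survives small complex perturbations. In a random dynamical system the single map is replaced by compositions
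$$
T_\om^n=T_{\te^{n-1}\om}\circ\cdots\circ T_{\te\om}\circ T_\om
$$
driven by a probability preserving map $\te$, and there is no single operator to perturb. When the maps expand uniformly, substitutes for the spectral gap are available, see \cite{DFGV,DH,HK}.

Without uniformity the transfer operators still converge \cite{Bu,Ki08,MSU}, but the estimates carry random constants which are hard to control. Limit theorems were obtained under conditions on an induced system \cite{Ki98}, under a scaling condition on the observable \cite{DS}, and under explicit conditions for particular maps and potentials \cite{H23}. Hafouta \cite{H} treated general $C^2$ expanding maps and subshifts with H\"older potentials, assuming only moment, approximation and mixing conditions. He proved the CLT, CLT rates and a moderate deviations principle (MDP), with exponents that approach the optimal ones as the number $p$ of moments grows. Later work includes exponential rates for Markov chains in random environment \cite{H26}, a CLT derived from mixing of all orders \cite{Au}, and Wasserstein bounds by Stein's method \cite{HL}. To our knowledge these do not provide another proof of the results of \cite{H}.

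Here we reprove all five main results of \cite{H}, namely Theorems 2.4--2.8 there. The original argument contracts projective metrics on cones attached to the normalized potential. It obtains H\"older norm estimates with an exponentially large random factor, induces twice in order to reach uniform exponential rates, perturbs the induced operators by means of complex cones, and then returns to the original sums. We need none of these steps, and no result of \cite{H} is used. Besides the existence of the Gibbs measure, which is part of the setting, we rely only on standard tools of probability and ergodic theory.

\medskip
\noindent\textbf{Outline of the proof.}
Distortion is governed by one random variable $Q$, which solves $Q\circ\te=bQ+H$ with explicit $b$ and $H$. While $Q$ is large, $\ln Q$ has a negative drift, so $Q$ returns quickly to a bounded set. At each such return an interval containing the values of the iterates of a function shrinks by a fixed factor. This gives decay in the H\"older norm with a prefactor which is \emph{linear} in $Q$, and hence has many moments (Section \ref{sec RPF}). Next, we observe that \emph{summable} decay is all that the perturbation argument requires. A variation of constants formula shows directly that the Laplace transform of the $n$-th Birkhoff sum has a logarithm bounded by $n$ in a disc of radius $n^{-O(1/p)}$ (Section \ref{sec complex}). Once the variance is identified, all the limit theorems follow from this bound (Sections \ref{sec CLT} and \ref{sec eff}). Mixing of the environment is used quantitatively only in one moment inequality (Section \ref{sec aux}).

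Several ingredients are adapted from earlier work. The variable $Q$ and the associated cones are standard \cite{HK,Ki08,MSU}. The shrinking intervals are a form of Hopf's oscillation argument \cite{Ho}, carried out by the subtraction used in coupling proofs such as \cite{KKM}. Contracting at times of small distortion goes back to \cite{Bu,SS} and is also the strategy of \cite{H}. The normalized iteration in Section \ref{sec complex} is the one whose fixed point is studied in \cite{DFGV}, and passing from a bound on the logarithm of the Laplace transform to limit theorems is classical \cite{SaSt}. Lemma \ref{moment} is a variant of Ibragimov's doubling argument \cite{Ib}. Our truncation in the CLT produces observables satisfying a scaling condition like that of \cite{DS}.

\section{Preliminaries and main results}\label{sec main}
\subsection{Limit theorems}
The setting is that of \cite[Section 2]{H}. Let $\bbP$ be a probability measure on $\Om=\Om_0^{\bbZ}$ which is invariant under the left shift $\te$, and write $L^q=L^q(\bbP)$. Let $\cF_{k,l}$ be generated by the coordinates $\om_j$, $k\le j\le l$, and put $\cF_r=\cF_{-r,r}$. The mixing coefficients $\amix(n)$ and $\psi_U(n)$ are the best constants in
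$$
|\bbP(A\cap B)-\bbP(A)\bbP(B)|\le\amix(n),\qquad
\bbP(A\cap B)\le(1+\psi_U(n))\bbP(A)\bbP(B),
$$
where $A\in\cF_{-\infty,0}$ and $B\in\cF_{n,\infty}$. A number $p>2$ is fixed throughout.

\begin{assumption}\label{A1}
Either $\psi_U(n)\to0$, or $\amix(n)=O(n^{-p})$.
\end{assumption}

Since $\amix\le\psi_U$, in both cases $\te$ is ergodic. We consider two classes of surjective maps $T_\om:\cE_\om\to\cE_{\te\om}$, depending measurably on $\om$.

\smallskip
\emph{Smooth maps.} All the $\cE_\om$ equal one closed connected Riemannian manifold, and $T_\om$ is a $C^2$ map with invertible differential. The variable $\beta(\om)=\sup_x\|(D_xT_\om)^{-1}\|$ satisfies $\beta\le1$ a.s. and $\bbP(\beta<1)>0$. By convention $d_\om=m(\om)=1$ in this case.

\smallskip
\emph{Subshifts of finite type.} Let $A^\om$ be random $d_\om\times d_{\te\om}$ matrices with entries in $\{0,1\}$ and without zero rows or columns. Assume that $A^\om A^{\te\om}\cdots A^{\te^{m(\om)-1}\om}$ is positive for some random $m(\om)\in\bbN$. Then all longer products are positive as well. The map $T_\om$ is the left shift on
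$$
\cE_\om=\{(x_i)_{i\ge0}:\ 1\le x_i\le d_{\te^i\om},\ A^{\te^i\om}_{x_i,x_{i+1}}=1\},\qquad
\dist(x,x')=\sum_{i\ge0}e^{-i}|1/x_i-1/x_i'|.
$$
In this case we put $\beta=e^{-1}$, and conditions on $DT_\om$ are void.

\smallskip
Fix $\al\in(0,1]$. Let $v_\al(g)$ be the H\"older constant of $g$ and $\|g\|_\al=\|g\|_\infty+v_\al(g)$. Let $\phi_\om$ be a real random potential. For a random variable $Y$ set $\mathfrak a_q(r;Y)=\|Y-\bbE[Y|\cF_r]\|_{L^q}$.

\begin{assumption}\label{A2}
The variables $\|\phi_\om\|_\al$, $d_\om$, $m(\om)$, $\beta(\om)^{-1}$ and $\|DT_\om\|$ belong to $L^p$.
\end{assumption}

\begin{assumption}\label{A3}
If $Y$ is one of $\|\phi_\om\|_\al$, $d_\om$, $\beta(\om)$, $\|DT_\om\|$, then $\mathfrak a_p(r;Y)=O(r^{-p})$. For every $M$ we have $\inf_{A\in\cF_r}\bbP(A\Delta\{m\le M\})=O(r^{-p})$.
\end{assumption}

Let $\cL_\om g(x)=\sum_{T_\om y=x}e^{\phi_\om(y)}g(y)$. The Gibbs measures of $\phi$ (see \cite{Ki08,MSU}) are $\mu_\om=h_\om\nu_\om$. Here $h_\om$ is a strictly positive $\al$-H\"older function, $\nu_\om$ is a probability measure, and for some $\lambda_\om>0$,
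$$
\cL_\om h_\om=\lambda_\om h_{\te\om},\qquad \cL_\om^*\nu_{\te\om}=\lambda_\om\nu_\om,\qquad \nu_\om(h_\om)=1,
$$
all these objects being measurable in $\om$. We take no convergence estimate from these references. The measure $\mu=\int\mu_\om\,d\bbP$ is preserved by $\tau(\om,x)=(\te\om,T_\om x)$.

Let $f_\om$ be a real random function with $F(\om):=\|f_\om\|_\al\in L^{p_1}$. In the theorems we assume that $\tilde f(\om,x)=f_\om(x)-\mu_\om(f_\om)$ is not of the form $u-u\circ\tau$ with $u\in L^2(\mu)$. Put
$$
S_n^\om f=\sum_{j=0}^{n-1}f_{\te^j\om}\circ T_\om^j,\qquad
\bar S_n^\om f=S_n^\om f-\mu_\om(S_n^\om f),\qquad
\Sigma_{\om,n}=\|\bar S_n^\om f\|_{L^2(\mu_\om)},
$$
and let $\Phi$ be the standard normal distribution function.

\begin{theorem}\label{CLT}
Let Assumptions \ref{A1}--\ref{A3} hold and let $p_1>2+\frac4{p-2}$. There is a constant $\sigma>0$ such that, $\bbP$-a.s., $n^{-1/2}\Sigma_{\om,n}\to\sigma$ and $\mu_\om\{\bar S_n^\om f\le\sigma\sqrt n\,t\}\to\Phi(t)$ for all $t\in\bbR$.
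\end{theorem}

\begin{theorem}\label{BE1}
Let Assumptions \ref{A1}--\ref{A3} hold, let $p_1=p$ and put $\delta=13/p$. Then, $\bbP$-a.s.,
$$
\sup_{t\in\bbR}\big|\mu_\om\{\bar S_n^\om f\le\Sigma_{\om,n}t\}-\Phi(t)\big|=O(n^{-1/2+\delta}).
$$
\end{theorem}

\begin{theorem}\label{MDP}
In the setting of Theorem \ref{BE1}, let $a_n\to\infty$ and $a_n=o(n^{1/2-\delta})$. Put $W_n^\om=\bar S_n^\om f/(\sigma\sqrt n\,a_n)$. Then, $\bbP$-a.s., for every Borel set $\Gamma\subset\bbR$,
$$
-\inf_{x\in\Gamma^o}\frac{x^2}2\le\liminf_{n\to\infty}\frac{\ln\mu_\om\{W_n^\om\in\Gamma\}}{a_n^2}
\le\limsup_{n\to\infty}\frac{\ln\mu_\om\{W_n^\om\in\Gamma\}}{a_n^2}\le-\inf_{x\in\overline\Gamma}\frac{x^2}2 .
$$
\end{theorem}

For smooth maps and $\phi_\om=-\ln|\det DT_\om|$, the measures $\mu_\om$ are the absolutely continuous equivariant ones. In this case $\lambda_\om=1$ and $\nu_\om=\Vol$, the normalized volume.

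\begin{theorem}\label{BE2}
Consider smooth maps with this potential, and suppose that $T_\om$ and $f_\om$ are functions of $\om_0$. Let Assumptions \ref{A1} and \ref{A2} hold, let $p_1=p$ and put $\delta=25/p$. There is $K_p\in L^{1/\delta}$ such that, $\bbP$-a.s., for all $n\ge1$,
$$
\Delta_{\om,n}:=\sup_{t\in\bbR}\big|\mu_\om\{\bar S_n^\om f\le\sigma\sqrt n\,t\}-\Phi(t)\big|\le K_p(\om)\,n^{-1/2+\delta}.
$$
\end{theorem}

The last three theorems are trivial or vacuous when $\delta\ge1/2$, so in their proofs we assume $\delta<1/2$. Then $\sigma$ is provided by Theorem \ref{CLT}.

\subsection{Effective Ruelle--Perron--Frobenius rates}
The transfer operator of $T_\om$ with respect to the Gibbs measures is $L_\om g=\cL_\om(gh_\om)/(\lambda_\om h_{\te\om})$. It satisfies
\begin{equation}\label{dual}
L_\om1=1,\qquad \mu_{\te\om}(L_\om g)=\mu_\om(g),\qquad L_\om\big(g\cdot(G\circ T_\om)\big)=G\,L_\om g.
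\end{equation}
Write $L_\om^n=L_{\te^{n-1}\om}\cdots L_\om$, and define $\cL_\om^n$ in the same way.

\begin{theorem}\label{RPF}
Let Assumptions \ref{A1}--\ref{A3} hold and let $0<\zeta<\sqrt p-1$. There is $R\in L^\zeta$ such that, $\bbP$-a.s., for all $n\ge1$,
$$
\sup_{\|g\|_\al\le1}\|L_\om^ng-\mu_\om(g)\|_\al\le R(\om)\,n^{-\zeta}.
$$
\end{theorem}

\begin{remark}
The theorems are numbered as in \cite{H}. Theorem \ref{RPF} contains both parts of Theorem 2.8 there, with the additional random factor $A_p$ of part (ii) equal to $1$. In Theorem \ref{CLT} the excess $p_1-2$ may be of order $1/p$, compared with $1/\sqrt p$ in \cite{H}. The definition of $W_n^\om$ in \cite{H} omits $\sigma$, which is needed for the rate function to be $x^2/2$. The axiomatic variants in \cite[Section 4]{H} are not discussed here.
\end{remark}

From now on Assumptions \ref{A1}--\ref{A3} are in force. Note that in Theorem \ref{BE2} the third one is automatic. A single subscript $j\in\bbZ$ on a random object stands for evaluation at $\te^j\om$, as in $T_j$, $\cE_j$, $\mu_j$ or $F_j$. Identities and inequalities involving $\om$ are meant almost surely. We will use that $Y_n=o(n^{1/q})$ a.s. whenever $Y\in L^q$.

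\section{Auxiliary results: sums over the environment}\label{sec aux}

Let $Z$ be centered and $\cF_{n,\infty}$-measurable, and let $1\le q\le s$. We recall from \cite[Lemma 2.1]{Mc} that
\begin{equation}\label{McL}
\|\bbE[Z|\cF_{-\infty,0}]\|_{L^q}\le\min\Big(2\psi_U(n)^{1-1/q}\|Z\|_{L^q},\ 6\,\amix(n)^{1/q-1/s}\|Z\|_{L^s}\Big).
\end{equation}
The first bound is stated there with the $\varphi$-mixing coefficient, which is at most $\psi_U(n)$.

\begin{lemma}\label{moment}
Let $0<a\le p$ and $2\le q<s<\infty$ satisfy $a(1/q-1/s)\ge1/2$. If $Y\in L^s$ is centered and $\mathfrak a_1(r;Y)=O(r^{-a})$, then $x_n:=\|\sum_{j=0}^{n-1}Y_j\|_{L^q}=O(n^{1/2+\ve})$ for every $\ve>0$.
\end{lemma}

\begin{proof}
Interpolation between $L^1$ and $L^s$ gives $\mathfrak a_q(n;Y)=O(n^{-a(1/q-1/s)})=O(n^{-1/2})$. Hence the blocks
$$
Z^{(i)}=\sum_{in\le j<(i+1)n}\bbE[Y|\cF_n]\circ\te^j
$$
differ from the corresponding sums of the $Y_j$ by $O(\sqrt n)$ in $L^q$. In particular $\|Z^{(i)}\|_{L^q}\le x_n+O(\sqrt n)$. Also $\|Z^{(i)}\|_{L^s}=O(n)$, and $Z^{(i)}$ is centered and $\cF_{(i-1)n,(i+2)n}$-measurable.

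Fix an integer $N\ge2$ and put $\cG^{(i)}=\cF_{-\infty,(i-2)n}$. Along each residue class modulo $4$, the variables $Z^{(i)}-\bbE[Z^{(i)}|\cG^{(i)}]$ are martingale differences. By Burkholder's inequality their sum over $0\le i<N$ has $L^q$ norm at most $C_q\sqrt N\|Z^{(0)}\|_{L^q}$. By \eqref{McL}, the sum of the $N$ conditional expectations has $L^q$ norm at most $\|Z^{(0)}\|_{L^q}$ for large $n$ if $\psi_U(n)\to0$. It has norm $O(\sqrt n)$ if $\amix(n)=O(n^{-p})$. In both cases
$$
x_{Nn}\le(C_q+1)\sqrt N\,x_n+O(\sqrt n),
$$
where only the implied constant depends on $N$. Choose $N$ with $C_q+1\le N^\ve$. Then $y_k=x_{N^k}N^{-k(1/2+\ve)}$ satisfies $y_{k+1}\le y_k+O(N^{-k\ve})$, so it is bounded. For general $n$, expand $n$ in base $N$ and use $x_{n+n'}\le x_n+x_{n'}$.
\end{proof}

\begin{corollary}\label{deviation}
Suppose that $Y$ has moments of all orders, $\bbE Y<0$ and $\mathfrak a_1(r;Y)=O(r^{-p})$. Then $\bbP\big(\sum_{j=0}^{n-1}Y_j\ge n\bbE Y/2\big)=O(n^{-a})$ for every $a<p$.
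\end{corollary}

\begin{proof}
Apply Lemma \ref{moment} to $Y-\bbE Y$, with $q<2p$ close to $2p$ and $s$ large, and use Markov's inequality.
\end{proof}

We note that $\mathfrak a_1(r;Y)\le2\|Y-Y'\|_{L^1}$ for every $\cF_r$-measurable $Y'$. So the property $\mathfrak a_1(r;Y)=O(r^{-p})$ holds for $\bbI(m>M)$, and it is preserved by fixed shifts and by Lipschitz functions of finitely many variables.

\section{Effective contraction: proof of Theorem \ref{RPF}}\label{sec RPF}
\subsection{Distortion}
On the manifold we call any two points \emph{neighbours}. In a subshift, $x$ and $x'$ are neighbours if $x_0=x_0'$. We abbreviate $t=\dist(x,x')^\al$. In a subshift $t\le1$ for neighbours, while $t\ge d_j^{-2}$ for points of $\cE_j$ which are not neighbours.

If $x,x'\in\cE_{j+1}$ are neighbours, there is a bijection $y\mapsto y'$ from $T_j^{-1}\{x\}$ to $T_j^{-1}\{x'\}$ such that $y,y'$ are neighbours and
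\begin{equation}\label{pair}
\dist(y,y')\le\beta_j\dist(x,x').
\end{equation}
In a subshift, prefix the same symbol to $x$ and $x'$. On the manifold $T_j$ is a covering map, and we pair the two endpoints of each lift of a fixed minimizing geodesic from $x$ to $x'$.

Define
$$
b=1-\tfrac\al2(1-\beta),\qquad H=\|\phi_\om\|_\al+d_\om,\qquad Q=\sum_{k\ge1}H_{-k}\,b_{-k+1}\cdots b_{-1}.
$$
Then $\max(\beta^\al,1/2)\le b\le1$, $\bbE\ln b<0$, $Q\ge1$ and
\begin{equation}\label{rec}
Q_{j+1}=b_jQ_j+H_j.
\end{equation}
For $w\ge0$, let $[w]$ be the least $c\in[0,\infty]$ such that $w(x)\le e^{ct}w(x')$ for all neighbours $x,x'$. Clearly $[ww']\le[w]+[w']$. Comparing the paired terms by means of \eqref{pair} gives
\begin{equation}\label{LY}
[\cL_jw]\le b_j[w]+H_j-1.
\end{equation}
Thus the cones $\cC_j=\{w:\cE_j\to[0,\infty):\ [w]\le Q_j\}$ are invariant, with room to spare:
\begin{equation}\label{slack}
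w\in\cC_j\quad\Longrightarrow\quad[\cL_jw]\le Q_{j+1}-1.
\end{equation}

\begin{lemma}\label{Q}
We have $Q\in L^q$ for all $q<p/2$, and $[h_\om]\le Q(\om)-1$.
\end{lemma}

\begin{proof}
We may assume $q\ge1$. Define $s$ by $1/q=1/p+1/s$, so that $s<p$. Corollary \ref{deviation} with $Y=\ln b$ gives $\|b_0\cdots b_{k-1}\|_{L^s}=O(k^{-a/s})$ for all $a<p$, and this is summable if $a>s$. Since $H\in L^p$, H\"older's inequality shows that the series defining $Q$ converges in $L^q$.

Iterating \eqref{LY} gives $[h_0]\le b_{-k}\cdots b_{-1}[h_{-k}]+Q_0-1$. The product tends to $0$. Since $[h_\om]$ is finite, Poincar\'e recurrence shows that $[h_{-k}]$ is bounded along a subsequence.
\end{proof}

\subsection{Good times}
Choose a constant $K\ge1$ such that $\bbE\ln(b+H/K)<0$. Then choose $M\in\bbN$ so large that
$$
Y=\ln(b+H/K)+\bbI(m_{-M}>M)\ln K
$$
has negative mean. We call a time $j$ \emph{good} if $Q_j\le K$ and $m_{j-M}\le M$. Let $N_{\om,n}$ be the largest size of a set of good times in $[M,n]$ whose mutual distances are at least $M$.

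\begin{lemma}\label{good}
For every $a<p$ we have $\bbP(N_{\om,n}<\ln^2n)=O(n^{-a})$.
\end{lemma}

\begin{proof}
By \eqref{rec}, $Q_{j+1}/Q_j=b_j+H_j/Q_j$. This is at most $b_j+H_j/K$ if $Q_j>K$, and it is always at most $K(b_j+H_j/K)$. So $Q_{j+1}/Q_j\le e^{Y_j}$ whenever $j$ is not good. If there is no good time in $[0,\ell)$, it follows that
$$
\sum_{j=0}^{\ell-1}Y_j\ge\ln Q_\ell-\ln Q_0\ge-\ln Q_0 .
$$
Then either $\sum_{j<\ell}Y_j\ge\ell\,\bbE Y/2$ or $Q_0\ge e^{\ell|\bbE Y|/2}$. Corollary \ref{deviation} applies to $Y$, and $Q\in L^1$. Hence this event has probability $O(\ell^{-a})$ for every $a<p$.

For large $n$ take $k=\lceil\ln^2n\rceil$ and $\ell=\lfloor n/(2k)\rfloor\ge M$. If $N_{\om,n}<k$, then one of the intervals $[(2i-1)\ell,2i\ell)$, $1\le i\le k$, contains no good time. This has probability $O(k\ell^{-a})$, and the logarithms are absorbed by decreasing $a$ slightly.
\end{proof}

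\begin{lemma}\label{Harnack}
There is a constant $C_0\ge1$ such that $\sup w\le C_0\inf w$ whenever $j$ is good and $w\in\cL_{j-M}^M\cC_{j-M}$.
\end{lemma}

\begin{proof}
On the manifold this follows from $[w]\le Q_j\le K$. For a subshift write $w=\cL_{j-M}^Mu$. By \eqref{rec} and $b\ge1/2$, the numbers $Q_{j-M},H_{j-M},\dots,H_{j-1}$ are at most $K'=2^MK$. So a point of $\cE_j$ has at most $(K')^M$ preimages under $T_{j-M}^M$, and their weights lie in $[e^{-MK'},e^{MK'}]$. Since $m_{j-M}\le M$, one of these preimages is a neighbour of a point where $u$ is maximal. Therefore $e^{-(M+1)K'}\sup u\le w\le(K')^Me^{MK'}\sup u$.
\end{proof}

\subsection{Shrinking intervals}
Fix a constant $C_1\ge1$ such that $e^{Kt}-e^{-Kt}\le C_1t$ for all pairs of neighbours. Put
$$
\eta=(2C_0C_1)^{-1},\qquad \ka_{\om,n}=(1-\eta)^{N_{\om,n}}.
$$

\begin{proposition}\label{contract}
Let $u>0$ and $g$ be real functions on $\cE_\om$ with $[u]\le Q_0-1$ and $\|g\|_\al\le1$. Then $g_n=\cL_\om^n(gu)/\cL_\om^nu$ takes values in an interval of length $2\ka_{\om,n}$, and $|g_n(x)-g_n(x')|\le4Q_n\ka_{\om,n}t$ for neighbours $x,x'$.
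\end{proposition}

\begin{proof}
Put $u_j=\cL_\om^ju\in\cC_j$. Say that an interval $[y_-,y_+]$ \emph{traps at time} $j$ if both functions
$$
w_-=(g_j-y_-)u_j,\qquad w_+=(y_+-g_j)u_j
$$
lie in $\cC_j$. Since $1\pm g\ge v_\al(g)$, we have $[1\pm g]\le1$, so $[-1,1]$ traps at time $0$. The operator $\cL_j$ maps $w_\pm$ to the corresponding functions at time $j+1$. By \eqref{slack}, an interval which traps at some time does so at all later times.

Suppose that $j\ge M$ is good and that $[y_-,y_+]$, of length $\ell$, traps at time $j-M$. At time $j$ we have $w_-+w_+=\ell u_j$. So one of these two functions, call it $w$, satisfies $\sup w\ge\frac\ell2\sup u_j$. By Lemma \ref{Harnack}, $w\ge\frac{\ell}{2C_0}u_j=C_1\eta\ell u_j$. By \eqref{slack}, $[w]\le Q_j-1$. Hence for neighbours $x,x'$,
\begin{align*}
e^{Q_jt}w(x')-w(x)&\ge\big(e^{Q_jt}-e^{(Q_j-1)t}\big)w(x')\ge t\,w(x')\ge C_1t\,\eta\ell\,u_j(x')\\
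&\ge\eta\ell\big(e^{Q_jt}-e^{-Q_jt}\big)u_j(x')\ge\eta\ell\big(e^{Q_jt}u_j(x')-u_j(x)\big).
\end{align*}
This says that the nonnegative function $w-\eta\ell u_j$ belongs to $\cC_j$. In other words, we may move one endpoint inwards by $\eta\ell$, and the new interval traps at time $j$.

After $N_{\om,n}$ such steps, an interval $[y_-,y_+]$ of length $2\ka_{\om,n}$ traps at time $n$. The function $G=g_n-y_-=w_-/u_n$ then satisfies $0\le G\le2\ka_{\om,n}$ and $[G]\le2Q_n$. So $G(x)-G(x')\le(1-e^{-2Q_nt})G(x)\le4Q_n\ka_{\om,n}t$ for neighbours.
\end{proof}

\subsection{Proof of Theorem \ref{RPF}}
By Lemma \ref{Q} we may take $u=h_\om$. Then $g_n=L_\om^ng$, whose $\mu_n$-mean is $\mu_\om(g)$. Thus for real $g$,
\begin{equation}\label{sup}
\|L_\om^ng-\mu_\om(g)\|_\infty\le2\ka_{\om,n}\|g\|_\al .
\end{equation}
For points which are not neighbours, $|g_n(x)-g_n(x')|\le2\ka_{\om,n}\le2\ka_{\om,n}d_n^2t$. Separating real and imaginary parts, we conclude that for all complex $g$ and $n\ge0$,
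\begin{equation}\label{rho}
\|L_\om^ng-\mu_\om(g)\|_\al\le\rho_{\om,n}\|g\|_\al,\qquad \rho_{\om,n}:=8(Q_n+d_n^2)\ka_{\om,n}.
\end{equation}
Now $(1-\eta)^{\ln^2n}$ decays faster than any power of $n$, and $Q+d^2\in L^q$ for all $q<p/2$. So Lemma \ref{good} and H\"older's inequality give
\begin{equation}\label{moments}
\begin{aligned}
\bbE\ka_{\om,n}^s&=O(n^{-a})&&\text{for } s>0,\ a<p,\\
\bbE\rho_{\om,n}^s&=O(n^{-a})&&\text{for } 0<s<p/2,\ a<p-2s.
\end{aligned}
\end{equation}
Take $R=\sup_{n\ge1}n^\zeta\rho_{\om,n}$. Then $\bbE R^\zeta\le\sum_nn^{\zeta^2}\bbE\rho_{\om,n}^\zeta<\infty$, because $\zeta^2+1<p-2\zeta$. \qed

\section{Complex perturbations of the transfer operators}\label{sec complex}

Define
$$
U(\om)=\sum_{k\ge0}F_{-k}\,\rho_{\te^{-k}\om,k}\ \ge F(\om),\qquad B_{\om,n}=1+\max_{0\le j\le n}U_j .
$$
The next result is a deterministic consequence of \eqref{dual} and \eqref{rho}.

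\begin{proposition}\label{Laplace}
Fix $\om$ and $n$ with $B=B_{\om,n}<\infty$. Write $\Sigma=\Sigma_{\om,n}$ and $r=1/(24B)$.

(i) For complex $z$ with $|z|\le r/2$,
$$
\mu_\om\big(e^{z\bar S_n^\om f}\big)=\exp\big(\Sigma^2z^2/2+\mathcal R(z)\big),\qquad|\mathcal R(z)|\le2n|z/r|^3 .
$$

(ii) If $\Sigma>0$, then with an absolute constant $C$,
$$
\sup_{t\in\bbR}\big|\mu_\om\{\bar S_n^\om f\le\Sigma t\}-\Phi(t)\big|\le CnB^3/\Sigma^3 .
$$
\end{proposition}

\begin{proof}
(i) For $|z|<r$ define recursively
$$
g_0=1,\qquad\chi_j=\mu_j(e^{zf_j}g_j),\qquad g_{j+1}=\chi_j^{-1}L_j(e^{zf_j}g_j).
$$
We claim that for $0\le k\le n$ the function $g_k$ is well defined, $\mu_k(g_k)=1$ and $\|g_k\|_\al\le2$. Suppose that this holds for all $j<k$. Since the H\"older norm is submultiplicative and $|z|F_j\le1/24$,
$$
\|e^{zf_j}-1\|_\al\le2|z|F_j,\qquad|\chi_j-1|=\big|\mu_j\big((e^{zf_j}-1)g_j\big)\big|\le4|z|F_j\le1/6 .
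$$
Therefore $e_j=\chi_j^{-1}(e^{zf_j}-\chi_j)g_j$ satisfies $\|e_j\|_\al\le24|z|F_j$ and $\mu_j(e_j)=0$. The recursion reads $g_{j+1}=L_j(g_j+e_j)$, and so
$$
g_k=1+\sum_{j=0}^{k-1}L_j^{k-j}e_j .
$$
Hence $\mu_k(g_k)=1$, and \eqref{rho} gives $\|g_k-1\|_\al\le24|z|U_k\le1$. This proves the claim.

By \eqref{dual}, $L_\om^n(e^{zS_n^\om f})=\chi_0\cdots\chi_{n-1}g_n$, so that $\mu_\om(e^{zS_n^\om f})=\chi_0\cdots\chi_{n-1}$. The $\chi_j$ are analytic in $z$, equal $1$ at $z=0$, and stay within $1/6$ of $1$. So $\Lambda=\sum_{j<n}\ln\chi_j$ is an analytic logarithm of the Laplace transform, with $\Lambda(0)=0$ and $|\Lambda|\le n$ on $\{|z|<r\}$. By Cauchy's estimates its $k$-th Taylor coefficient has modulus at most $nr^{-k}$. The first two coefficients are $\mu_\om(S_n^\om f)$ and $\Sigma^2/2$, and summing the others proves (i).

(ii) Put $T=(r\Sigma)^3/(8n)$. We have just seen that $\Sigma^2/2\le nr^{-2}$, so $T\le r\Sigma/2$. Let $\varphi$ be the characteristic function of $\bar S_n^\om f/\Sigma$. For $|y|\le T$, part (i) gives $|\mathcal R(iy/\Sigma)|\le|y|^3/(4T)\le y^2/4$, and thus
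$$
|\varphi(y)-e^{-y^2/2}|\le\frac{|y|^3}{4T}\,e^{-y^2/4}.
$$
Esseen's inequality \cite[Section XVI.3]{Fe} bounds the supremum in (ii) by an absolute multiple of
$$
\int_{-T}^T|y|^{-1}|\varphi(y)-e^{-y^2/2}|\,dy+\frac1T=O(1/T).\qedhere
$$
\end{proof}

\section{The CLT, its rates and the MDP: proof of Theorems \ref{CLT}--\ref{MDP}}\label{sec CLT}
\subsection{The asymptotic variance}
Let $c_{\om,k}$ be the covariance of $f_\om$ and $f_k\circ T_\om^k$ under $\mu_\om$. By \eqref{dual} and \eqref{sup}, $|c_{\om,k}|\le2F_0F_k\ka_{\om,k}$. So for $q\ge1$ with $1/q>2/p_1$, H\"older's inequality and \eqref{moments} give
\begin{equation}\label{cov}
\|c_{\om,k}\|_{L^q}=O(k^{-a})\qquad\text{for all }a<p(1/q-2/p_1).
\end{equation}
Consequently, if $q\ge1$ and $1/q>2/p+2/p_1$, then both
$$
V=c_{\om,0}+2\sum_{k\ge1}c_{\om,k}\qquad\text{and}\qquad J=2\sum_{k\ge1}\sum_{i=1}^k|c_{\te^{-i}\om,k}|
$$
belong to $L^q$. The sum $\sum_{j=0}^{n-1}V_j$ consists of the terms in the expansion of $\Sigma_{\om,n}^2$, together with the terms $2c_{\te^j\om,k}$ for which $j+k\ge n$. Therefore
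\begin{equation}\label{var}
\Big|\Sigma_{\om,n}^2-\sum_{j=0}^{n-1}V_j\Big|\le J_n .
\end{equation}

The condition on $p_1$ in Theorem \ref{CLT} says exactly that $q=1$ is allowed. By the ergodic theorem we then have $\Sigma_{\om,n}^2/n\to\sigma^2(f):=\bbE V$ almost surely. If $\sigma(f)=0$, then integrating \eqref{var} shows that the sums $s_n=\sum_{j<n}\tilde f\circ\tau^j$ are bounded in $L^2(\mu)$. The averages $u_n=\frac1n\sum_{k=1}^ns_k$ satisfy $u_n-u_n\circ\tau=\tilde f-\frac1ns_n\circ\tau$, so any weak limit point $u$ of $(u_n)$ solves $\tilde f=u-u\circ\tau$. This was excluded, and hence $\sigma=\sigma(f)>0$.

\subsection{Proof of Theorem \ref{CLT}}
Lemma \ref{good} and the Borel--Cantelli lemma give $\ka_{\om,n}=O(n^{-3})$ a.s. Also $Q_n+d_n^2=o(n)$, since $Q+d^2\in L^1$. Thus
$$
\Theta(\om)=F(\om)\sup_{k\ge0}(k+1)^2\rho_{\om,k}
$$
is finite a.s. For $l\in\bbN$ put $f^{(l)}_\om=f_\om\bbI(\Theta(\om)\le l)$. The variance computation above applies to $f^{(l)}$ and to $f-f^{(l)}$. Their covariances are the $c_{\om,k}$ multiplied by indicators, so by dominated convergence $\sigma(f^{(l)})\to\sigma$ and $\sigma(f-f^{(l)})\to0$ as $l\to\infty$.

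For the observable $f^{(l)}$ we have $U\le l\sum_{k\ge0}(k+1)^{-2}\le2l$, so $B_{\om,n}$ is bounded. By Proposition \ref{Laplace}(i), the characteristic function of $n^{-1/2}\bar S_n^\om f^{(l)}$ converges to $e^{-\sigma^2(f^{(l)})y^2/2}$. Hence, a.s., for all $l$ and all real $y$,
$$
\limsup_{n\to\infty}\Big|\mu_\om\big(e^{iyn^{-1/2}\bar S_n^\om f}\big)-e^{-\sigma^2(f^{(l)})y^2/2}\Big|\le|y|\,\sigma(f-f^{(l)}).
$$
Let $l\to\infty$ and apply L\'evy's continuity theorem. \qed

\subsection{Proof of Theorems \ref{BE1} and \ref{MDP}}
Now $p_1=p>26$. Let $1\le q<p/4$ and define $s$ by $1/q=1/p+1/s$. Then $s<p/3$, so $\sum_k\|\rho_{\om,k}\|_{L^s}<\infty$ by \eqref{moments}. By H\"older's inequality $U\in L^q$, and therefore
\begin{equation}\label{B}
\bbE B_{\om,n}^q=O(n)\qquad\text{and}\qquad B_{\om,n}=O(n^{1/q})\ \text{ a.s.}
\end{equation}
Taking $q=3p/13$ we get $B_{\om,n}^3=O(n^\delta)$. Since $\Sigma_{\om,n}^2/n\to\sigma^2>0$, Theorem \ref{BE1} follows from Proposition \ref{Laplace}(ii).

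For the MDP, fix $y\in\bbR$ and put $z=ya_n/(\sigma\sqrt n)$. As $a_nB_{\om,n}^3/\sqrt n\to0$, Proposition \ref{Laplace}(i) applies for large $n$. It gives
$$
\frac1{a_n^2}\ln\mu_\om\big(e^{a_n^2yW_n^\om}\big)=\frac{y^2\Sigma_{\om,n}^2}{2\sigma^2n}+O\Big(\frac{a_nB_{\om,n}^3}{\sqrt n}\Big)\longrightarrow\frac{y^2}2 .
$$
By the G\"artner--Ellis theorem \cite[Theorem 2.3.6]{DZ}, this convergence for all real $y$ implies Theorem \ref{MDP}. \qed

\section{Effective CLT rates: proof of Theorem \ref{BE2}}\label{sec eff}
Here $p_1=p>50$. What remains to be found is a rate in $\Sigma_{\om,n}^2/n\to\sigma^2$.

\begin{lemma}\label{varrate}
In the setting of Theorem \ref{BE2}, the variable $D_{\om,n}=|\Sigma_{\om,n}^2/(n\sigma^2)-1|$ satisfies $\|D_{\om,n}\|_{L^{p/6}}=O(n^{-1/2+\ve})$ for every $\ve>0$.
\end{lemma}

\begin{proof}
We first approximate $h_\om$ by the probability density $h^{(r)}=\cL_{-r}^r1$, which depends only on $\om_{-r},\dots,\om_{-1}$. On the fiber over $\te^{-r}\om$ take $u=1+h_{-r}$ and $g=h_{-r}/u$. Then $[u]\le[h_{-r}]\le Q_{-r}-1$. Since $y\mapsto e^y/(1+e^y)$ is $1$-Lipschitz, $\|g\|_\al\le1+[h_{-r}]\le Q_{-r}$. By Proposition \ref{contract}, applied to $g/Q_{-r}$, the function
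$$
G=\frac{h_\om}{h_\om+h^{(r)}}
$$
takes values in an interval of length $2Q_{-r}\ka_{\te^{-r}\om,r}$. This interval contains $1/2$, which is the mean of $G$ with respect to the probability density $(h_\om+h^{(r)})/2$. Hence
$$
\int|h_\om-h^{(r)}|\,d\Vol=\int|2G-1|\,(h_\om+h^{(r)})\,d\Vol\le8Q_{-r}\ka_{\te^{-r}\om,r}.
$$

For $0\le k\le r$, let $c^{(r)}_{\om,k}$ be the covariance of $f_\om$ and $f_k\circ T_\om^k$ under $h^{(r)}\Vol$. It is $\cF_r$-measurable, and
$$
|c_{\om,k}-c_{\om,k}^{(r)}|\le24F_0F_kQ_{-r}\ka_{\te^{-r}\om,r}.
$$
By Lemma \ref{Q}, \eqref{moments} and H\"older's inequality, the right-hand side has expectation $O(r^{-a})$ for every $a<p-4$, uniformly in $k$. Sum over $k\le r$, and use \eqref{cov} with $q=1$ for $k>r$. This gives $\mathfrak a_1(r;V)=O(r^{-(p-6)})=O(r^{-p/2})$.

Recall that $V,J\in L^{p/5}$. The lemma now follows from \eqref{var} and from Lemma \ref{moment}, applied to $V-\sigma^2$ with $a=p/2$, $q=p/6$ and $s=p/5$.
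\end{proof}

\begin{proof}[Proof of Theorem \ref{BE2}]
We claim that, with a non-random constant $C$,
$$
\Delta_{\om,n}\le C\big(n^{-1/2}B_{\om,n}^3+D_{\om,n}\big).
$$
If $D_{\om,n}>1/2$ this is trivial. Otherwise $\lambda=\sigma\sqrt n/\Sigma_{\om,n}$ lies in $[1/2,2]$ and $\sup_t|\Phi(\lambda t)-\Phi(t)|\le C'|\lambda-1|\le C''D_{\om,n}$, so the claim follows from Proposition \ref{Laplace}(ii).

Choose $s$ with $2p/25<s<p/12$. By \eqref{B} with $q=3s$ and by Lemma \ref{varrate}, $\bbE\Delta_{\om,n}^s=O(n^{1-s/2})$. Set $K_p=\sup_{n\ge1}n^{1/2-\delta}\Delta_{\om,n}$. Since $\delta s>2$,
$$
\bbE K_p^s\le\sum_{n\ge1}O(n^{1-\delta s})<\infty .
$$
Thus $K_p\in L^s\subset L^{1/\delta}$.
\end{proof}

\end{document}
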